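\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\bx}{\bm x}
\newcommand{\bl}{\bm\lambda}
\newcommand{\bxi}{\bm\xi}
\newcommand{\be}{\bm\eta}
\newcommand{\one}{\bm 1}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The error term in the asymptotic expansion for the number of $n$-dimensional representations of a simple Lie algebra}
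\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of results}

Every positive integer is the dimension of exactly one irreducible representation of $\SU(2)$. The $n$-dimensional representations of this group are therefore counted by the partition function $p(n)$, for which Hardy and Ramanujan \cite{HR} found
\[
p(n)\sim\frac{1}{4\sqrt3\,n}\exp\left(\pi\sqrt{\frac{2n}{3}}\right),\qquad n\to\infty.
\]
Their Circle Method also gives approximations with exponentially small relative error, and Rademacher \cite{Ra} turned it into an exact formula. Both refinements rest on the modularity of the generating function.

For $\SU(3)$ the irreducible representations have the dimensions $\frac12jk(j+k)$ with $j,k\in\N$, and modularity is lost. Let $r(n)$ be the number of $n$-dimensional representations of $\SU(3)$, and put
\[
A(n):=\exp\left(A_1n^{\frac25}-A_2n^{\frac3{10}}-A_3n^{\frac15}-A_4n^{\frac1{10}}\right),
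\]
with the constants listed in the notation section. Romik \cite{Ro} showed that $r(n)\sim C_0n^{-\frac35}A(n)$. Bringmann and Franke \cite{BF} then found constants $C_j$ such that, for every fixed $L\in\N_0$,
\begin{equation}\label{BF}
r(n)=\frac{A(n)}{n^{\frac35}}\left(\sum_{j=0}^L\frac{C_j}{n^{\frac j{10}}}+R_L(n)\right),\qquad R_L(n)=O_L\left(n^{-\frac L{10}-\frac3{80}}\right).
\end{equation}
Bridges, Brindle, Bringmann, and Franke \cite{BBBF} sharpened this to $R_L(n)=O_L(n^{-\frac{L+1}{10}})$. The nature of the error beyond all powers of $n$ was posed as an open question in \cite[Section 8]{BF}. We determine it by letting $L$ grow with $n$. Define
\[
\Upsilon(n):=\frac{4\pi^{\frac43}}{X^{\frac23}}\left(n^{\frac15}+\frac{Y}{20X^3}n^{\frac1{10}}+\frac{Y^2}{160X^6}\right),\qquad Z:=\frac{4\pi^{\frac83}}{15X^{\frac{10}3}}.
\]

\begin{theorem}\label{SU3}
As $n\to\infty$, we have, uniformly for $7n^{\frac15}\le L\le70n^{\frac15}$,
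\[
R_L(n)=C_0\sqrt{\frac{3\Upsilon(n)}{4\pi}}\exp\left(\frac{Z-\Upsilon(n)}2\right)\left(\cos\left(\frac{\sqrt3}2\big(\Upsilon(n)+Z\big)+\frac\pi3\right)+o(1)\right).
\]
\end{theorem}

Thus the error oscillates, with amplitude $\exp(-(8.28\ldots+o(1))n^{\frac15})$. The same happens for every complex simple Lie algebra $\g$ of rank $\ell\ge2$. Let $N$ be the number of positive roots. In the basis of fundamental weights, the positive coroots are linear forms $\alpha$ on $\R^\ell$ with coefficients in $\N_0$, and the simple ones are the coordinates. Put $\one:=(1,\dots,1)$ and
\[
P(\bx):=\prod_\alpha\frac{\alpha(\bx)}{\alpha(\one)}.
\]
By Weyl's formula, the irreducible representations have the dimensions $P(\bl)$ with $\bl\in\N^\ell$. So the numbers $r_\g(n)$ of $n$-dimensional representations satisfy
\[
G(q):=\sum_{n\ge0}r_\g(n)q^n=\prod_{\bl\in\N^\ell}\frac1{1-q^{P(\bl)}}.
\]
On the simplex $\Delta:=\{\bx\in\R_+^\ell:x_1+\dots+x_\ell=1\}$, with coordinates $x_1,\dots,x_{\ell-1}$, the function $-\log P$ has positive definite Hessian and tends to infinity at the boundary. Hence $P$ attains its maximum $\mu$ on $\Delta$ at a single point. Let $H$ be the determinant of the Hessian there. Define $z_n>0$ and $\Lambda_n$ by
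\[
\sum_{\bl\in\N^\ell}\frac{P(\bl)}{e^{z_nP(\bl)}-1}=n,\qquad\Lambda_n:=\Lambda(z_n),\qquad\text{where}\quad\Lambda(z):=2\pi\left(\frac{2\pi}{\mu z}\right)^{\frac1N}.
\]
We will see that $\Lambda_n$ is asymptotic to a positive multiple of $n^{\frac1{N+\ell}}$, and that
\[
Z_\g:=\lim_{n\to\infty}\frac{\Lambda_n^2}{2N(N+\ell)nz_n}
\]
exists and vanishes for $\ell\ge3$. Finally, set
\[
\gamma:=\frac\ell N,\qquad d:=N!,\qquad a:=\gamma d,\qquad D:=a+d,\qquad\theta:=\frac\pi{2N},\qquad\nu:=\frac{\ell-1}2,
\]
and let $\mathcal I:=\{\kappa>0:\kappa(1-\log\kappa)>\sin\theta\}$. This is an open interval containing $[\sin\theta,1]$.

\begin{theorem}\label{Main}
There are real polynomials $\mathcal A_0,\dots,\mathcal A_a$ and $\mathcal C_0,\mathcal C_1,\dots$, of which $\mathcal A_0$ and $\mathcal C_0$ are positive constants, with the following property. Define $\mathcal R_L(n)$ by
\[
r_\g(n)=\mathcal M(n)\left(\sum_{j=0}^L\frac{\mathcal C_j(\log n)}{n^{\frac jD}}+\mathcal R_L(n)\right),\qquad\mathcal M(n):=n^{-\frac{2N+\ell}{2(N+\ell)}}\exp\left(\sum_{j=0}^a\mathcal A_j(\log n)n^{\frac{a-j}D}\right).
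\]
\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
\item For fixed $L$ we have $\mathcal R_L(n)\ll_Ln^{-\frac{L+1}D}(\log n)^{c_L}$ for some $c_L\ge0$.
\item Let $\mathcal K\subset\mathcal I$ be compact. As $n\to\infty$, we have, uniformly for all $L$ with $\frac{NL}{d\Lambda_n}\in\mathcal K$,
\begin{multline*}
\mathcal R_L(n)=\frac{2\,\mathcal C_0}{\sqrt H}\left(\frac{N\Lambda_n}{2\pi}\right)^\nu\exp\big(-\Lambda_n\sin\theta+Z_\g\cos2\theta\big)\\
\times\left(\cos\left(\Lambda_n\cos\theta+Z_\g\sin2\theta+\nu\left(\frac\pi2+\theta\right)\right)+o(1)\right).
\end{multline*}
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\Lambda_n\to\infty$ and $\Lambda_{n+1}-\Lambda_n\to0$, the cosine comes arbitrarily close to $1$ and to $-1$ infinitely often. So the upper bound contained in (2) is best possible throughout the stated range of $L$. The exponent $N+\ell$ is the dimension of a Borel subalgebra. For $\SU(m)$ it equals $\frac12(m-1)(m+2)$.
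\end{remark}

An expansion for $\mathfrak{so}(5)$ with fixed $L$ is in \cite{BBBF}. Rutard \cite{Ru} treated $\g_2$, and Au \cite{Au1} obtained the main term in ranks two and three. Onggarbay and Yeliussizov \cite{OY} give main terms for general products whose Dirichlet series have multiple poles. Part (1) is a continuation of this work, and the main novelty is part (2). Exponentially small terms of a similar shape occur in the transformation law for partitions into powers, due to Wright \cite{Wr} (see also \cite{Za}). Truncation at a point depending on $n$ was used for plane partitions by Govindarajan and Prabhakar \cite{GP}.

To prove (2), we need precise information far to the left about the \emph{Witten zeta function}
\[
\zeta_\g(s):=\sum_{\bl\in\N^\ell}P(\bl)^{-s}.
\]
This comes from a functional equation, whose dual side is a series of Euler integrals rather than $\zeta_\g$ itself. For $\bxi\in\N^\ell$ let
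\[
B(s,\bxi):=\int_\Delta P(\bx)^{-s}(\bxi\cdot\bx)^{Ns-\ell}d\bx.
\]

\begin{theorem}\label{FE}
There are rational functions $c_{\bxi}\in\Q(Q)$, indexed by $\bxi\in\N^\ell$, which range over a finite set and satisfy $c_{\bxi}(0)=1$, such that for $\re(s)<0$
\[
\zeta_\g(s)=(-2\pi i)^{Ns-\ell}\,\Gamma(\ell-Ns)\sum_{\bxi\in\N^\ell}c_{\bxi}\left(e^{\pi is}\right)B(s,\bxi).
\]
\end{theorem}

The proof uses three known ideas. The first is to sum over all Weyl chambers, which produces the Poincar\'e polynomial; see Komori, Matsumoto, and Tsumura \cite{KMT} and Au \cite{Au2}. The second is Lipschitz summation. The third is the reduction of hypergeometric integrals to bounded chambers (see \cite{AK}), which we carry out with Varchenko's matrix \cite{Va}.

Section \ref{sec:pre} collects basic facts on $\zeta_\g$, and Section \ref{sec:FE} contains the proof of Theorem \ref{FE}. In Section \ref{sec:G} we expand $\Log(G)$ near $q=1$ and evaluate the remainder. In Section \ref{sec:saddle} we construct the polynomials $\mathcal A_j$ and $\mathcal C_j$. The Circle Method is applied in Section \ref{sec:circle} to prove Theorems \ref{Main} and \ref{SU3}. Section \ref{sec:open} lists what remains open.

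\section*{Notation}

Implied constants may depend on $\g$, and $c,C$ denote positive constants that may change from line to line. We write $\R_+:=(0,\infty)$, and $\|t\|$ is the distance from $t$ to $\Z$. Powers are principal. If $\re(\bm z)\in\R_+^\ell$, then $P(\bm z)^{-s}$ means $\prod_\alpha(\alpha(\bm z)/\alpha(\one))^{-s}$. Throughout, $Q:=e^{\pi is}$ and $Q^b:=e^{\pi ibs}$.

The Weyl group $W$ acts on the vectors $\bx$, preserving $\Z^\ell$ and $|P|$. It acts on the dual vectors $\bxi$ by $(w\bxi)\cdot(w\bx)=\bxi\cdot\bx$, again preserving $\Z^\ell$. The length of $w$ is denoted by $|w|$. Exactly $|w|$ of the forms $\alpha$ are negative on the chamber $w^{-1}\R_+^\ell$.

For $\SU(3)$ we use the constants of \cite{Ro,BF}, namely
\begin{gather*}
X:=\left(\tfrac19\Gamma\left(\tfrac13\right)^2\zeta\left(\tfrac53\right)\right)^{\frac3{10}}=1.17117\ldots,\qquad Y:=-\sqrt\pi\,\zeta\left(\tfrac12\right)\zeta\left(\tfrac32\right),\\
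A_1:=5X^2,\qquad A_2:=\frac YX,\qquad A_3:=\frac{3Y^2}{80X^4},\qquad A_4:=\frac{11Y^3}{3200X^7}.
\end{gather*}

\section{Preliminaries}\label{sec:pre}

The two lemmas of this section are essentially known, and we prove them in the form that we need. The abscissa of convergence of $\zeta_\g$ was found in \cite{LL}, and the residue there is evaluated in \cite{Ma}.

\begin{lemma}\label{conv}
There is $\delta_0>0$ such that $\int_\Delta P(\bx)^{-\sigma}d\bx<\infty$ for $\sigma<\gamma+\delta_0$. Both $\zeta_\g(\sigma)$ and $\int_{[1,\infty)^\ell}P(\bx)^{-\sigma}d\bx$ converge for $\sigma>\gamma$, and both are $\asymp(\sigma-\gamma)^{-1}$ as $\sigma\to\gamma^+$.
\end{lemma}

\begin{proof}
For $\emptyset\ne I\subsetneq\{1,\dots,\ell\}$, let $N_I$ count the $\alpha$ that involve only the $x_j$ with $j\in I$. They are the positive roots of a proper parabolic subsystem, whose components have Coxeter numbers smaller than the Coxeter number $\frac{2N}\ell$ of $\g$. Hence $\gamma N_I<|I|$.

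On the part of $\Delta$ where $x_1\ge\dots\ge x_\ell$, write $x_j=x_1u_2\cdots u_j$ with $0<u_j\le1$. Each $\alpha$ is comparable to its largest variable, so
\[
P(\bx)\asymp\prod_{j\ge2}u_j^{N_{\{j,\dots,\ell\}}},\qquad d\bx\asymp\prod_{j\ge2}u_j^{\ell-j}du_j.
\]
The other orderings are alike, and the first claim follows. For $\gamma<\sigma<\gamma+\delta_0$, polar coordinates give
\[
\int_{[1,\infty)^\ell}P(\bx)^{-\sigma}d\bx=\frac1{N\sigma-\ell}\int_\Delta P(\bx)^{-\sigma}\Big(\min_jx_j\Big)^{N\sigma-\ell}d\bx.
\]
It remains to note that $1\le P(\bl)\le P(\bx)\le2^NP(\bl)$ for $\bx\in\bl+[0,1]^\ell$.
\end{proof}

For the continuation we use Shintani's method \cite{Sh}; see also \cite[Section 3]{AO}.

\begin{lemma}\label{cont}
Let $\alpha_1,\dots,\alpha_m$ be nonzero linear forms in $k$ variables with coefficients in $\N_0$, such that each variable occurs in one of them. For $\sum_j|b_j|<\frac12$ and $\re(s)>k$ let
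\[
\mathcal Z(s,\bm b):=\sum_{\bl\in\N^k}\prod_{j=1}^m(\alpha_j(\bl)+b_j)^{-s}.
\]
Then $\Gamma(s)^m\mathcal Z(s,\bm b)$ continues holomorphically in $(s,\bm b)$ to all $s\notin\frac1{m!}\Z$, with poles of order at most $m$ in $s$. It grows at most polynomially in vertical strips.
\end{lemma}

\begin{proof}
Define linear forms $L_i$ by $\sum_jt_j\alpha_j(\bl)=\sum_iL_i(\bm t)\lambda_i$. Then
\[
\Gamma(s)^m\mathcal Z(s,\bm b)=\int_{\R_+^m}e^{-\bm b\cdot\bm t}\prod_{i=1}^k\frac1{e^{L_i(\bm t)}-1}\prod_{j=1}^mt_j^{s-1}d\bm t.
\]
Split the domain according to the order of the $t_j$. Where $t_1\ge\dots\ge t_m$, substitute $t_j=u_1\cdots u_j$. Each $L_i$ becomes a monomial times a polynomial in $u_2,\dots,u_m$ that is at least $1$, and some $L_i$ is at least $u_1$. So this part of the integral equals
\[
\int_0^\infty\int_{[0,1]^{m-1}}\varphi(\bm u,\bm b)\prod_{j=1}^mu_j^{(m-j+1)s-e_j}\,du_2\cdots du_m\,du_1.
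\]
Here $e_j\in\N$, and $\varphi$ is holomorphic in $\bm b$ and smooth up to the boundary in $\bm u$, with all derivatives decaying exponentially in $u_1$. Repeated integration by parts gives the continuation and the growth bound. The variable $u_j$ contributes only simple poles, which lie in $\frac1{m-j+1}\Z$.
\end{proof}

Consequently $\zeta_\g$ is meromorphic on $\C$, with poles of order at most $N$ in $\frac1d\Z$, and it is $O(e^{C|s|})$ in vertical strips for $|\im(s)|\ge1$. Its rightmost pole is $s=\gamma$. This pole is simple and has positive residue.

\section{A functional equation for $\zeta_\g$}\label{sec:FE}

Until further notice, $s$ lies in the strip $\gamma<\re(s)<\gamma+\delta_0$. Let $\be\in\R_+^\ell$. If $\bx\in\R^\ell$ has the dominant $W$-conjugate $\bx'$, then $|P(\be-i\bx)|\gg_{\be}P(\one+\bx')$. By Lemma \ref{conv}, the function $\bx\mapsto P(\be-i\bx)^{-s}$ is thus integrable, and its periodization converges uniformly. For $\bxi\in\Z^\ell$ define
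\[
T(s,\bxi):=\int_{\R^\ell}P(\be-i\bx)^{-s}e^{2\pi\bxi\cdot(\be-i\bx)}d\bx.
\]
By Cauchy's Theorem this is independent of $\be$. If $\xi_j\le0$ for some $j$, we let $\eta_j\to\infty$ and use dominated convergence. This gives
\begin{equation}\label{vanish}
T(s,\bxi)=0\qquad\text{for }\bxi\in\Z^\ell\setminus\N^\ell.
\end{equation}
Poisson summation now yields, for $\e>0$,
\begin{equation}\label{Lip}
\sum_{\bl\in\Z^\ell}P(\e\one-i\bl)^{-s}=\sum_{\bxi\in\N^\ell}T(s,\bxi)e^{-2\pi\e\,\bxi\cdot\one}.
\end{equation}
The right-hand side converges absolutely, as the choice $\be=\frac\e2\one$ shows.

We extend $B(s,\bxi)$ to all $\bxi\in\Z^\ell$ by integrating only over the part of $\Delta$ where $\bxi\cdot\bx>0$. In our strip this converges by Lemma \ref{conv}. It is zero if $\bxi$ has no positive coordinate.

\begin{lemma}\label{Teval}
If $\bxi\in\Z^\ell$ has a positive coordinate, then
\[
T(s,\bxi)=\frac{i^{1-\ell}(2\pi)^{Ns-\ell+1}}{\Gamma(Ns-\ell+1)}\sum_{w\in W}Q^{|w|}B(s,w\bxi).
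\]
\end{lemma}

\begin{proof}
Choose $\be\in\R_+^\ell$ with $\bxi\cdot\be=1$. Let $dm$ be the measure on the hyperplanes $\bxi\cdot\bx=u$ for which $d\bx=du\,dm$. Applying $w$ and projecting radially onto $\Delta$, we find
\begin{equation}\label{slice}
\int_{\bxi\cdot\bx=1,\ \bx\in w^{-1}\R_+^\ell}|P(\bx)|^{-s}dm=B(s,w\bxi).
\end{equation}
For $\re(\tau)>0$ put $F(\tau):=\int_{\bxi\cdot\bx=0}P(\tau\be-i\bx)^{-s}dm$. We have $|\alpha(\tau\be-i\bx)|\gg|\alpha(\be+\bx)|$ locally uniformly in $\tau$, so $F$ is holomorphic by \eqref{slice}. Scaling shows that $F(\tau)=\tau^{\ell-1-Ns}F(1)$, first for $\tau>0$ and then in general. Hankel's formula gives
\[
T(s,\bxi)=\int_\R F(1-iu)e^{2\pi(1-iu)}du=\frac{(2\pi)^{Ns-\ell+1}}{\Gamma(Ns-\ell+1)}F(1).
\]
To find $F(1)$, note that $F(\e+i)=\int_{\bxi\cdot\bx=1}P(\e\be+i\bx)^{-s}dm$. As $\e\to0^+$, the integrand tends to $Q^{|w|-\frac N2}|P(\bx)|^{-s}$ on $w^{-1}\R_+^\ell$, and it is $O_s(|P(\bx)|^{-\re(s)})$. Therefore
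\[
i^{\ell-1-Ns}F(1)=Q^{-\frac N2}\sum_{w\in W}Q^{|w|}B(s,w\bxi).
\]
Since $i^{-Ns}=Q^{-\frac N2}$, the lemma follows.
\end{proof}

The integral $B(s,\bxi)$ converges in the whole left half-plane if $\bxi\in\N^\ell$, but not if $\bxi$ has mixed signs. The next lemma removes the terms of the second kind.

\begin{lemma}\label{elim}
Let $\bxi\in\N^\ell$ and $W_+:=\{w\in W:w\bxi\in\N^\ell\}$. There are $c_{\bxi,w}\in\Q(Q)$, taken from a finite set that depends only on $\g$, such that
\[
\sum_{w\in W}Q^{|w|}B(s,w\bxi)=\sum_{w\in W_+}c_{\bxi,w}(Q)B(s,w\bxi).
\]
We have $c_{\bxi,1}(0)=1$, and $c_{\bxi,w}(0)=0$ for $w\ne1$.
\end{lemma}

\begin{proof}
Let $W_0$ consist of the $w\notin W_+$ for which $w\bxi$ has a positive coordinate. Outside $W_+\cup W_0$ we have $B(s,w\bxi)=0$. For $v\in W_0$ we apply \eqref{vanish} and Lemma \ref{Teval} to $v\bxi$ and obtain
\[
\sum_{w\in W_0}Q^{|wv^{-1}|}B(s,w\bxi)=-\sum_{w\in W_+}Q^{|wv^{-1}|}B(s,w\bxi).
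\]
At $Q=0$ the matrix on the left is the identity and the matrix on the right is zero. Hence each $B(s,w\bxi)$ with $w\in W_0$ is a combination of those with $w\in W_+$, with coefficients in $\Q(Q)$ that vanish at $Q=0$. These coefficients depend only on the sets $W_+$ and $W_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FE}]
We continue both sides of \eqref{Lip} to $\re(s)<0$ and then let $\e\to0^+$.

On the right we insert Lemmas \ref{Teval} and \ref{elim}. For $\bxi\in\N^\ell$, the function $B(s,\bxi)$ is holomorphic in $\re(s)<\gamma+\delta_0$, and it grows at most polynomially in $\bxi$, locally uniformly in $s$. This gives a meromorphic continuation to that half-plane. For $\sigma>0$ we have
\begin{equation}\label{Bsum}
\Gamma(\ell+N\sigma)\sum_{\bxi\in\N^\ell}B(-\sigma,\bxi)=\int_{\R_+^\ell}P(\bx)^\sigma\prod_{j=1}^\ell\frac1{e^{x_j}-1}d\bx<\infty,
\end{equation}
because $x_1\cdots x_\ell$ divides $P$. So for $\re(s)<0$, away from the poles, the limit $\e\to0^+$ may be taken term by term.

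On the left we split $\Z^\ell$ into the open faces of the Weyl chambers. On a given face, each $\alpha$ either vanishes or has a constant sign $\pm$. In the first case it contributes the factor $\e^{-s}$, and in the second case the factor
\[
Q^{\pm\frac12}\alpha(\one)^s\big(|\alpha(\bl)|\pm i\e\alpha(\one)\big)^{-s}.
\]
A face on which exactly $m$ forms vanish thus contributes $\e^{-ms}\mathcal Z(s,\bm b)$, up to an entire factor independent of $\e$. Here $\mathcal Z$ is as in Lemma \ref{cont} (or $\mathcal Z=1$ for the origin), and $\bm b=O(\e)$. For $\re(s)<0$ and $s\notin\frac1d\Z$, only the open chambers survive as $\e\to0^+$. Their sum tends to
\[
\sum_{w\in W}Q^{\frac N2-|w|}\zeta_\g(s)=Q^{-\frac N2}\Pi(Q)\zeta_\g(s),\qquad\Pi(Q):=\sum_{w\in W}Q^{|w|}=Q^N\Pi\left(Q^{-1}\right).
\]
By the reflection formula,
\[
Q^{\frac N2}\frac{i^{1-\ell}(2\pi)^{Ns-\ell+1}}{\Gamma(Ns-\ell+1)}=\left(1-Q^{2N}\right)(-2\pi i)^{Ns-\ell}\Gamma(\ell-Ns).
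\]
Collecting terms, we obtain the theorem with
\[
c_{\bxi}(Q):=\frac{1-Q^{2N}}{\Pi(Q)}\sum_{w\in W,\ w^{-1}\bxi\in\N^\ell}c_{w^{-1}\bxi,w}(Q).\qedhere
\]
\end{proof}

\begin{remark}
For $\SU(3)$ the linear systems in Lemma \ref{elim} have size two, and they give
\[
c_{\bxi}(Q)=(1-Q)^2(1+Q)\quad(\xi_1\ne\xi_2),\qquad c_{\bxi}(Q)=\frac{(1-Q)^2(1+Q^3)}{1+Q^2}\quad(\xi_1=\xi_2).
\]
This exhibits the known zeros at the negative integers and poles at the negative half-integers \cite{Ro}. It also gives $\zeta_\g''(-2)=-24(2\pi)^{-6}\zeta(3)\zeta(5)$, in agreement with a formula of Onodera quoted in \cite[Section 1]{Au2}.
\end{remark}

\section{An asymptotic expansion of $G$}\label{sec:G}

For $\re(z)>0$, Mellin inversion gives
\[
\Phi(z):=\sum_{\bl\in\N^\ell}\sum_{m\ge1}\frac{e^{-mzP(\bl)}}m=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}J(s)z^{-s}ds,\qquad J(s):=\Gamma(s)\zeta(s+1)\zeta_\g(s),
\]
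and $G(e^{-z})=e^{\Phi(z)}$. For $m\ge-a$, write the residue of $J(s)z^{-s}$ at $s=-\frac md$ as $\psi_m(\Log z)z^{\frac md}$. The $\psi_m$ are real polynomials of degree at most $N+1$, and $K:=\psi_{-a}$ is a positive constant. We define
\[
E_L(z):=\Phi(z)-\sum_{m=-a}^L\psi_m(\Log z)z^{\frac md}
\]
and
\[
\Omega(z):=e^{i(\theta-\frac\pi2)}\Lambda(z),\qquad V(z):=\frac{i^{\ell-1}}{\sqrt H}\left(\frac{N\Omega(z)}{2\pi}\right)^\nu e^{-\Omega(z)}.
\]
This section is devoted to the following evaluation of $E_L$.

\begin{proposition}\label{EL}
Let $\mathcal K\subset\mathcal I$ be compact. Let $z=t(1+iv)$ with $t>0$ small and $-1\le v\le1$, and put $\Lambda:=\Lambda(t)$. If $\frac{NL}{d\Lambda}\in\mathcal K$, then
\[
E_L(z)=V(z)+\overline{V(\overline z)}+O_{\mathcal K}\left(\Lambda^{\nu-1}e^{-\Lambda\sin\theta+C\Lambda|v|}\right).
\]
\end{proposition}

The functional equation of $\zeta$ can be written as
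\[
\Gamma(s)\zeta(s+1)=\frac{2\pi i(2\pi)^sQ^{\frac12}\zeta(-s)}{s(1-Q)}.
\]
Together with Theorem \ref{FE}, it gives, for $\re(s)<0$,
\begin{equation}\label{Jform}
J(s)z^{-s}=\frac{2\pi i}{(-2\pi i)^\ell}\frac{\Gamma(\ell-Ns)}s\Omega(z)^{Ns}\,\Xi(s),\qquad\Xi(s):=\frac{\mu^s\zeta(-s)}{1-Q}\sum_{\bxi\in\N^\ell}c_{\bxi}(Q)B(s,\bxi).
\end{equation}
Let $\mathcal P$ be the set of all poles of the functions $c_{\bxi}(Q)/(1-Q)$. It is finite and does not contain $0$.

\begin{lemma}\label{Xi}
If $\re(s)\le-2$, $\im(s)\ge-1$, and $Q$ has distance at least $\e$ from $\mathcal P$, then $\Xi(s)\ll_\e1$. If $s\to\infty$ in a closed subsector of $\frac\pi2<\Arg(s)<\pi$, then
\[
\Xi(s)=\frac1{\sqrt H}\left(\frac{2\pi}{-s}\right)^\nu\left(1+O\left(|s|^{-1}\right)\right).
\]
\end{lemma}

\begin{proof}
Let $\sigma:=-\re(s)$. Clearly $|B(s,\one)|\le\mu^\sigma$. For $\bxi\ne\one$ and $\bx\in\Delta$ we have
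\[
\frac{P(\bx)}{(\bxi\cdot\bx)^N}\le\mu':=\max_j\sup_{\bm y\in\Delta}\frac{P(\bm y)}{(1+y_j)^N}<\mu.
\]
Hence $|B(s,\bxi)|\le(\mu')^{\sigma-1}B(-1,\bxi)$. By \eqref{Bsum}, these terms contribute $O_\e((\mu'/\mu)^\sigma)$ to $\Xi(s)$, which proves the first claim. In the subsector, $Q$ and $\zeta(-s)-1$ are $O(e^{-c|s|})$, and $c_{\one}(0)=1$. The second claim then follows from Laplace's method, applied to $\mu^sB(s,\one)=\int_\Delta\exp(s\log(\mu/P(\bx)))d\bx$.
\end{proof}

We draw two consequences. First, integrate \eqref{Jform} with $z=1$ over the circles $|s+\frac md|=\e$. Since $Q$ is periodic, a suitable small $\e$ avoids $\mathcal P$ for all $m$. Stirling's formula then shows that, for $m\ge1$,
\begin{equation}\label{psi}
\text{all coefficients of $\psi_m$ are}\quad O\left(m^C\left(\frac{k_m}{e\Lambda(1)}\right)^{k_m}\right),\qquad k_m:=\frac{Nm}d.
\end{equation}

Second, fix an irrational $\sigma_0>0$ such that the ray $e^{-\pi i\sigma_0}\R_+$ misses $\mathcal P$. Then $\Xi(-\sigma+it)\ll1$ uniformly for $\sigma\in\sigma_0+2\N$ and $t\ge0$. By Stirling's formula and conjugation, $\zeta_\g$ has polynomial growth on each of the lines $\re(s)=-\sigma$. By Lemma \ref{cont} and the Phragm\'en--Lindel\"of principle, the same holds in every vertical strip. We may therefore move the line of integration and get
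\begin{equation}\label{Eint}
E_L(z)=\frac1{2\pi i}\int_{-\sigma-i\infty}^{-\sigma+i\infty}J(s)z^{-s}ds,\qquad\sigma\in\sigma_0+2\N,\quad L=\lfloor d\sigma\rfloor.
\end{equation}
In particular, for every fixed $L\in\N_0$,
\begin{equation}\label{Efixed}
E_L(z)\ll_L|z|^{\frac Ld}\qquad\left(|z|\le1,\ |\Arg(z)|\le\tfrac\pi4\right).
\end{equation}

\begin{proof}[Proof of Proposition \ref{EL}]
We may assume that $\mathcal K$ is an interval with $\sin\theta$ in its interior. If $k_m=\kappa\Lambda$ with $\kappa\in\mathcal K$, then \eqref{psi} gives
\[
\psi_m(\Log z)z^{\frac md}\ll\Lambda^C\exp\big(-\kappa(1-\log\kappa)\Lambda+C\Lambda|v|\big).
\]
By the definition of $\mathcal I$, the sum of all these terms is absorbed by the claimed error. So it is enough to treat one value of $L$. We take $L=\lfloor d\sigma\rfloor$, where $\sigma\in\sigma_0+2\N$ satisfies
\[
u_0:=N\sigma=\Lambda\sin\theta+O(1).
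\]
Let $E^+(z)$ be the contribution of the upper half-line to \eqref{Eint}, so that $E_L(z)=E^+(z)+\overline{E^+(\overline z)}$. With $u:=-Ns=u_0-i\tau$ and $\Omega:=\Omega(z)$, formula \eqref{Jform} becomes
\begin{equation}\label{Eplus}
E^+(z)=\frac{(-2\pi i)^{1-\ell}}{2\pi}\int_0^\infty\frac{\Gamma(u+\ell)}u\,\Xi\left(-\frac uN\right)\Omega^{-u}d\tau.
\end{equation}
We have $-\frac\pi2+\frac\theta2\le\Arg(\Omega)\le-\frac\pi4$. Hence the inverse Mellin transform of $\Gamma$ gives
\begin{equation}\label{model}
V(z)=\frac{(-2\pi i)^{1-\ell}}{2\pi}\int_{-\infty}^\infty\frac{(2\pi N)^\nu}{\sqrt H}\Gamma(u+\nu)\Omega^{-u}d\tau.
\end{equation}

To compare these integrals, we use Stirling's formula in the form
\[
\left|\Gamma(u+b)\Omega^{-u}\right|\asymp_b|u|^{b-\frac12}e^{\phi(\tau)},\qquad\phi(\tau):=\re\left(u\Log\left(\frac u\Omega\right)-u\right).
\]
One computes $\phi'(\tau)=\Arg(u)-\Arg(\Omega)$ and $\phi''(\tau)=-u_0|u|^{-2}$. Thus $\phi$ is concave. Its maximum lies at the point $\tau_1\asymp\Lambda$ where $u/\Omega$ is positive, and
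\[
\phi(\tau_1)=u_0\log\left(\frac{u_0}{\re(\Omega)}\right)-u_0=-\Lambda\sin\theta+O(1+\Lambda|v|).
\]
For $|\tau-\tau_1|\le\frac{\tau_1}2$ we have $\phi(\tau)\le\phi(\tau_1)-c(\tau-\tau_1)^2/\Lambda$. In this range, Lemma \ref{Xi} shows that the integrands of \eqref{Eplus} and \eqref{model} agree up to a factor $1+O(\Lambda^{-1})$. Their difference therefore contributes $O(\Lambda^{\nu-1}e^{\phi(\tau_1)})$. Outside this range, concavity gives $\phi(\tau)\le\phi(\tau_1)-c|\tau-\tau_1|$. Since $\Xi$ is bounded on the half-line, the rest of each integral is $O(e^{\phi(\tau_1)-c\Lambda})$.
\end{proof}

\section{The saddle point function}\label{sec:saddle}

Put $x_n:=n^{-\frac1D}$ and $y:=\log n$. For $z=x_n^d\tau$ we have $nz=x_n^{-a}\tau$, and so
\begin{equation}\label{split}
nz+\Phi(z)=x_n^{-a}f(x_n,\tau)+h_L(x_n,\tau)+E_L(z),
\end{equation}
where
\[
f(x,\tau):=\tau+\sum_{m=-a}^0\psi_m\left(\Log\tau-\tfrac dDy\right)\tau^{\frac md}x^{m+a},\qquad h_L(x,\tau):=\sum_{m=1}^L\psi_m\left(\Log\tau-\tfrac dDy\right)\tau^{\frac md}x^m.
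\]
As in \cite[Section 5]{BF}, we treat $x$ as a complex variable. The parameter $y$ is kept fixed while $x$ varies. Set $\tau_0:=(\gamma K)^{\frac1{1+\gamma}}$ and $\beta_0:=\frac12(1+\gamma)\tau_0$.

\begin{lemma}\label{saddle}
There is $\e>0$ such that for $|x|\le\e y^{-N-1}$ and $|v|\le\e$ we have
\[
f(x,S(x)(1+iv))=f_*(x)-v^2\beta(x,v).
\]
Here $S$, $f_*$, and $\beta$ are holomorphic and uniformly bounded, their Taylor coefficients are polynomials in $y$, and
\[
S(x)=\tau_0+O\left(|x|y^{N+1}\right),\qquad\beta(x,v)=\beta_0+O\left(|x|y^{N+1}+|v|\right).
\]
For real $x$ and $v$, the values $S(x)$ and $f_*(x)$ are real, and $\overline{\beta(x,v)}=\beta(x,-v)$.
\end{lemma}

\begin{proof}
Regard the monomials $x^jy^k$ with $1\le j\le a$ and $0\le k\le N+1$ as independent small parameters. The function $f$ is holomorphic in these parameters and $\tau$, and it is real for real arguments. When the parameters vanish, it equals $\tau+K\tau^{-\gamma}$. This function has a critical point at $\tau_0$, with second derivative $2\beta_0\tau_0^{-2}\ne0$. The Implicit Function Theorem gives a critical point $S$ that is holomorphic in the parameters, and Taylor expansion at $S$ gives the remaining claims.
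\end{proof}

We define the polynomials $\mathcal A_j$ by $f_*(x)=\sum_{j\ge0}\mathcal A_j(y)x^j$, so that $\mathcal A_0=(1+\gamma^{-1})\tau_0$. By Cauchy's estimate,
\[
\widetilde f(x):=\sum_{j>a}\mathcal A_j(y)x^{j-a}\ll|x|y^C\qquad\left(|x|\le x_n^{\frac12}\right).
\]
Since $N\ge3$, the integer $a=\ell(N-1)!$ is even. For real $u$ we may thus expand
\begin{align*}
g_L(x,u)&:=\frac{S(x)}{2\pi}\exp\left(\widetilde f(x)-u^2\beta\left(x,x^{\frac a2}u\right)+h_L\left(x,S(x)\left(1+ix^{\frac a2}u\right)\right)\right)\\
&\phantom{:}=e^{-\beta_0u^2}\sum_{j\ge0}p_j(u,y)x^j.
\end{align*}
The $p_j$ are polynomials with $\overline{p_j(u,y)}=p_j(-u,y)$, and $p_j$ does not depend on $L$ once $L\ge j$. Taking such an $L$, we define the real polynomials
\[
\mathcal C_j(y):=\int_\R p_j(u,y)e^{-\beta_0u^2}du.
\]
In particular, $\mathcal C_0=\frac{\tau_0}{2\pi}\sqrt{\pi/\beta_0}$.

We also need to compare $t_n:=x_n^dS(x_n)$ with the true saddle point $z_n$, which solves $\Phi'(z_n)=-n$. By \eqref{Efixed} and Cauchy's estimate we have, as $t\to0^+$,
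\[
E_0'(t)\ll t^{-1},\qquad-\Phi'(t)\sim\gamma Kt^{-\gamma-1},\qquad\Phi''(t)\asymp t^{-\gamma-2}.
\]
Since $n+\Phi'(t_n)=E_0'(t_n)$, it follows that $z_n=t_n(1+O(t_n^\gamma))$. Therefore
\begin{equation}\label{sizes}
\Lambda_n=\Lambda(t_n)+o(1)\sim\Lambda(\tau_0)n^{\frac1{N+\ell}},\qquad nz_n\sim\tau_0x_n^{-a}\asymp\Lambda_n^\ell.
\end{equation}
This proves the assertions on $\Lambda_n$ and $Z_\g$ made in the introduction. The estimate for $\Phi''$ also gives $\Lambda_{n+1}-\Lambda_n\ll\Lambda_n/n$.

\section{The Circle Method and the proof of Theorems \ref{SU3} and \ref{Main}}\label{sec:circle}

\subsection{The minor arc estimate}

For $\mathfrak{sl}_{\ell+1}$, minor arc bounds were obtained by Weyl differencing in \cite{BBN}. Differencing in the direction $\one$ treats all $\g$ at once.

\begin{lemma}\label{minor}
For small $t>0$ and $|u|\le\pi$ we have
\[
\left|G\left(e^{-t+iu}\right)\right|\le G\left(e^{-t}\right)\exp\left(-ct^{-\gamma}\min\left\{1,\frac{u^2}{t^2}\right\}\right).
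\]
\end{lemma}

\begin{proof}
Let $u=2\pi\vartheta$ and $M:=\lfloor t^{-\frac1N}\rfloor$. Keeping only the terms $m=1$ in the series for $\Phi$, we get
\[
\Phi(t)-\re\Phi(t-iu)\ge\sum_{\bl\in\N^\ell}e^{-tP(\bl)}\big(1-\cos(uP(\bl))\big)\gg\Sigma:=\sum_{\bl\in[1,(N+1)M]^\ell}\|\vartheta P(\bl)\|^2.
\]
So it suffices to show that $\Sigma\gg M^\ell\min\{1,|\vartheta|M^N\}^2$. Since $P$ is homogeneous of degree $N$ and $P(\one)=1$, we have
\[
\sum_{j=0}^N(-1)^{N-j}\binom NjP(\bl+jk\one)=dk^N.
\]
Summing over $\bl\in[1,M]^\ell$ gives $\Sigma\gg M^\ell\|d\vartheta k^N\|^2$ for every integer $1\le k\le M$. Put $b:=\|d\vartheta\|$, and take the largest such $k$ with $bk^N\le\frac12$. Then
\[
\left\|d\vartheta k^N\right\|=bk^N\gg\min\left\{1,bM^N\right\}.
\]
This proves the claim if $|\vartheta|\le\frac1{2d}$ or $bM^N\ge\frac12$.

In the remaining case, $\vartheta=\frac jd+\vartheta'$ with $d\nmid j$ and $|\vartheta'|M^N<\frac1{2d}$. There are $\gg M^\ell$ points $\bl\in[1,M]^\ell$ that are congruent to $\one$ modulo $d\prod_\alpha\alpha(\one)$. Each satisfies $P(\bl)\equiv1\pmod d$ and $P(\bl)\le M^N$, and hence $\|\vartheta P(\bl)\|\ge\frac1{2d}$.
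\end{proof}

\subsection{Expanding the main integral}

To obtain an expansion that is uniform in $L$, we apply Cauchy's estimate in the variable $x$.

\begin{proposition}\label{transfer}
Fix $\chi>1$ and a sufficiently small $\delta>0$. Let $\chi x_n\le\varrho\le x_n^{\frac12}$ and $U:=\delta\varrho^{-\frac a2}$. Suppose that $L=o(U^2)$ and that
\begin{equation}\label{hyp}
|h_L(x,\tau)|\le1\qquad\text{for }|x|\le\varrho,\quad|\tau-\tau_0|\le2\delta\tau_0.
\end{equation}
Then, for large $n$, we have $g_L(x_n,u)\ll e^{-\frac12\beta_0u^2}$ for $|u|\le U$, and
\[
\mathcal R_L(n)=\int_{-U}^Ug_L(x_n,u)\left(e^{E_L(z)}-1\right)du+O\left(\left(\frac{x_n}\varrho\right)^{L+1}+ne^{-cU^2}\right),\qquad z:=t_n\left(1+ix_n^{\frac a2}u\right).
\]
\end{proposition}

\begin{proof}
By Cauchy's Theorem, $r_\g(n)=\frac1{2\pi}\int_{-\pi}^\pi\exp(nz+\Phi(z))\,d\im(z)$ on the line $\re(z)=t_n$. By \eqref{split} and Lemma \ref{saddle}, the range $|u|\le U$ contributes
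\[
\mathcal M(n)\int_{-U}^Ug_L(x_n,u)e^{E_L(z)}du.
\]
By \eqref{split} and \eqref{Efixed} with $L=0$, we have $e^{nt_n}G(e^{-t_n})\ll n\mathcal M(n)$. Since $t_n^{-\gamma}\asymp x_n^{-a}$, Lemma \ref{minor} bounds the remaining range by $O(n\mathcal M(n)e^{-cU^2})$.

It remains to expand $\int_{-U}^Ug_L(x_n,u)du$. Lemma \ref{saddle} and \eqref{hyp} show that
\begin{equation}\label{gbound}
g_L(x,u)\ll e^{-\frac12\beta_0u^2}\qquad\text{whenever }|x|\le\varrho\text{ and }|x|^{\frac a2}|u|\le\delta.
\end{equation}
For $|u|\le U$, Cauchy's estimate on $|x|=\varrho$ gives $p_j(u,y)e^{-\beta_0u^2}\ll\varrho^{-j}e^{-\frac12\beta_0u^2}$ for all $j$. So the terms with $j>L$ contribute $O((x_n/\varrho)^{L+1})$.

In the terms with $j\le L$ we extend the integration to $\R$. For $|u|>U$ we apply \eqref{gbound} on the circle of radius $\varrho(U/|u|)^{\frac2a}$ and obtain
\[
p_j(u,y)e^{-\beta_0u^2}x_n^j\ll\chi^{-j}\left(\frac{u^2}{U^2}\right)^{\frac ja}e^{-\frac12\beta_0u^2}\le\chi^{-j}\exp\left(\frac{Lu^2}{aU^2}-\frac{\beta_0u^2}2\right)\le\chi^{-j}e^{-\frac14\beta_0u^2}.
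\]
Hence the extension costs $O(e^{-cU^2})$ in total, and it produces $\sum_{j\le L}\mathcal C_j(y)x_n^j$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

(1) Let $L$ be fixed, and take $\varrho=x_n^{\frac12}$. Then \eqref{hyp} holds for large $n$. Proposition \ref{transfer} and \eqref{Efixed} give $\mathcal R_L(n)\ll x_n^{L/2}$. We use this with $2L+2$ in place of $L$ and estimate the terms with $L<j\le2L+2$ individually.

(2) Write $\Lambda:=\Lambda(t_n)$. It suffices to consider a sequence of pairs $(n,L)$ along which $\frac{NL}{d\Lambda}$ tends to some $\kappa\in\mathcal I$. The condition $\kappa\in\mathcal I$ says precisely that we can choose $\chi>1$ with
\begin{equation}\label{chi}
\exp\left(\frac{\sin\theta}\kappa\right)<\chi^{\frac dN}<\frac e\kappa.
\end{equation}
We take $\varrho=\chi x_n$. By \eqref{sizes} we have $U^2\asymp\Lambda^\ell$, and so $L=o(U^2)$ because $\ell\ge2$.

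To verify \eqref{hyp}, we use \eqref{psi}. In the region in question, the $m$-th term of $h_L$ is
\[
\ll m^Cy^{N+1}\left(\frac{(1+3\delta)^{\frac1N}\chi^{\frac dN}k_m}{e\Lambda}\right)^{k_m}.
\]
If $\delta$ is small, the second inequality in \eqref{chi} shows that the base is at most $1-c$ for all $m\le L$. Summing over $m$ gives $h_L\ll y^{N+1}\Lambda^{-\frac Nd}$, which tends to $0$.

By the first inequality in \eqref{chi}, the error term in Proposition \ref{transfer} is $O(e^{-(\sin\theta+c)\Lambda})$. This is $o(\mathcal E)$, where $\mathcal E:=\Lambda^\nu e^{-\Lambda\sin\theta}$.

It remains to evaluate the integral in Proposition \ref{transfer}. There $z=t_n(1+iv)$ with $v=x_n^{a/2}u$. We have $|v|\le\delta$, and $\Lambda|v|\ll|u|$ by \eqref{sizes}. Proposition \ref{EL} gives $E_L(z)\ll\mathcal Ee^{C\Lambda|v|}$. For small $\delta$ this is uniformly $o(1)$, so $e^{E_L(z)}-1=E_L(z)(1+o(1))$. It also follows that the integrand is
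\[
\ll\mathcal E\exp\left(-\tfrac12\beta_0u^2+C|u|\right).
\]
Now fix $u$. Then $g_L(x_n,u)\to\frac{\tau_0}{2\pi}e^{-\beta_0u^2}$, and $\Omega(z)=\Omega(t_n)(1-\frac{iv}N)+o(1)$. Hence
\[
V(z)=V(t_n)e^{i\varpi u}(1+o(1)),\qquad\varpi:=\lim_{n\to\infty}\frac{\Omega(t_n)x_n^{\frac a2}}N.
\]
By \eqref{sizes} this limit exists. Since $4N^2\beta_0=2N(N+\ell)\tau_0$, it satisfies $-\frac{\varpi^2}{4\beta_0}=Z_\g e^{2i\theta}$. By dominated convergence, the term $V(z)$ of Proposition \ref{EL} therefore contributes
\[
\frac{\tau_0}{2\pi}V(t_n)\int_\R e^{-\beta_0u^2+i\varpi u}du+o(\mathcal E)=\mathcal C_0V(t_n)\exp\left(Z_\g e^{2i\theta}\right)+o(\mathcal E).
\]
The term $\overline{V(\overline z)}$ contributes the complex conjugate, and the error term of Proposition \ref{EL} contributes $O(\mathcal E/\Lambda)$. Finally,
\[
V(t_n)=\frac1{\sqrt H}\left(\frac{N\Lambda}{2\pi}\right)^\nu\exp\left(-\Lambda\sin\theta+i\Lambda\cos\theta+i\nu\left(\frac\pi2+\theta\right)\right),
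\]
and $\Lambda=\Lambda_n+o(1)$. This completes the proof.\qed

\subsection{Proof of Theorem \ref{SU3}}

For $\g=\mathfrak{sl}_3$ we have $P(\bx)=\frac12x_1x_2(x_1+x_2)$. Thus
\[
\ell=2,\qquad N=3,\qquad d=6,\qquad D=10,\qquad\theta=\frac\pi6,\qquad\mu=\frac18,\qquad H=8.
\]
We first compare Theorem \ref{Main} (1) with \eqref{BF}. The logarithm of $n^{\frac35}\mathcal M(n)/A(n)$ is a finite linear combination of terms $n^{\frac j{10}}(\log n)^k$ with $j,k\in\N_0$. It has a finite limit, so it is constant. By uniqueness of asymptotic expansions, $\mathcal C_j/\mathcal C_0=C_j/C_0$ for all $j$. Consequently $R_L(n)/C_0=\mathcal R_L(n)/\mathcal C_0$.

By \cite{Ro} (see also \cite[Section 3]{BF}), as $z\to0$ with $|\Arg(z)|\le\frac\pi4$,
\[
\Phi(z)=2^{\frac23}\cdot3X^{\frac{10}3}z^{-\frac23}-\sqrt2\,Yz^{-\frac12}-\tfrac13\Log z+O(1).
\]
Write $z_n=2X^2n^{-\frac35}b_n^{-3}$. The equation $\Phi'(z_n)=-n$ then reads
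\[
b_n^5=1+\frac{Y}{4X^3n^{\frac1{10}}}b_n^{\frac92}+O\left(n^{-\frac25}\right),
\]
and therefore
\[
b_n=1+\frac Y{20X^3n^{\frac1{10}}}+\frac{Y^2}{160X^6n^{\frac15}}+O\left(n^{-\frac3{10}}\right).
\]
It follows that $\Lambda_n=4\pi^{\frac43}X^{-\frac23}n^{\frac15}b_n=\Upsilon(n)+o(1)$ and $Z_\g=Z$.

Finally, $4\pi^{\frac43}X^{-\frac23}=16.56\ldots$. So for large $n$ and $7n^{\frac15}\le L\le70n^{\frac15}$, the number $\kappa=\frac L{2\Lambda_n}$ lies in $[0.21,2.12]$. On this interval $\kappa(1-\log\kappa)>0.52>\sin\theta$, and Theorem \ref{Main} (2) gives the claim.\qed

\section{Open questions}\label{sec:open}

Theorem \ref{Main} (2) determines the error for truncations in the range $\mathcal I$. We have not excluded that a truncation outside this range happens to do better for particular $n$. Deciding this seems to require the precise growth of the $\mathcal C_j$. One may also ask for a complete description of the smaller exponential terms, which should come from the vectors $\bxi\ne\one$ in Theorem \ref{FE}, from the factor $\zeta(-s)$ in \eqref{Jform}, and eventually from other roots of unity. Finally, we have not treated semisimple algebras, for which the rightmost pole of $\zeta_\g$ can be multiple and the main term changes its shape \cite{OY}.

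\end{document}
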